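\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dr}{\partial}
\newcommand{\de}{\,\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\kl}{\underline\kappa}
\newcommand{\ku}{\overline\kappa}

\title{Position and shape of the invasion front of a population structured in space and in phenotype}
\author{Claude}
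\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a Fisher-KPP equation with a phenotypic variable and nonlocal competition, in a periodic environment of any dimension $N$. Boutillon found its spreading speed for $N=1$. We locate the front up to a bounded error, uniformly in the direction, and we show that its leading edge converges, with a constant shift that depends continuously on the direction. We also prove extinction, at rate $1/t$, when the principal eigenvalue vanishes.

We then ask whether the whole solution converges to a pulsating front. We prove that it does when the competition is local, and we show by an example that it need not when the competition is nonlocal.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper describes the invasion front of a population whose members differ by their position $x\in\R^N$ and by their phenotype $\theta\in\Theta$. The basic example is
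\begin{equation}\label{eq:intro}
\dr_tu=\Delta_xu+\Delta_\theta u+u\big(r(x,\theta)-\rho(t,x)\big),\qquad \rho(t,x)=\int_\Theta u(t,x,\sigma)\de\sigma,
\end{equation}
with Neumann conditions on the boundary of the bounded domain $\Theta$. The two Laplacians model movements and mutations, and the fitness $r$ is periodic in $x$. Individuals at the same place compete whatever their phenotypes, so \eqref{eq:intro} has no comparison principle. We want to know where the front is at time $t$, and what it looks like.

\paragraph{The classical equation.}
For $\dr_tu=\dr_{xx}u+u-u^2$, Bramson~\cite{Bra} proved that solutions with steep initial conditions converge to a travelling wave centred at $2t-\frac32\log t+x_\infty$. A PDE proof is given in~\cite{NRR}. In $\R^N$, the delay is $\frac{N+2}2\log t$~\cite{Gar}, and the constant $x_\infty$ becomes a function of the direction~\cite{RRR}.

\paragraph{Periodic environments.}
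The speed is then given by the formula of G\"artner and Freidlin~\cite{GF}. For $N=1$, Hamel, Nolen, Roquejoffre and Ryzhik~\cite{HNRR} found the logarithmic delay, and proved convergence to a pulsating front up to a bounded shift. Lubetzky, Thornett and Zeitouni~\cite{LTZ} proved that the shift converges for the equation associated with branching Brownian motion. For $N\ge2$, Shabani~\cite{Sha} located the front of $\dr_tu=\Delta u+\mu(x)f(u)$, with $\mu>0$, up to $O(1)$ in each direction. On periodic lattices, Hu and Wang~\cite{HW} recently obtained an upper bound in all directions and, under a structural assumption, convergence along an axis up to a bounded shift. To our knowledge, the convergence of the shift was not known in periodic media for $N\ge2$, even without a phenotype.

\paragraph{Structured populations.}
When the environment is homogeneous and $N=1$, Bouin, Henderson and Ryzhik~\cite{BHR} located the front of the nonlocal cane toads equation with bounded traits up to $O(1)$. For finitely many phenotypes in periodic media, Girardin~\cite{Gir} proved a Freidlin-G\"artner formula and an extinction criterion that includes the critical case.

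\paragraph{Structured populations in periodic environments.}
Boutillon and Rossi~\cite{BR} showed that persistence for \eqref{eq:intro} depends on the sign of a principal eigenvalue $k(0)$. Our starting point is the Freidlin-G\"artner theorem of Boutillon~\cite{Bou}. It says that for $N=1$ the population dies out if $k(0)<0$, and that its front is at $ct+o(t)$, with an explicit $c$, if $k(0)>0$. The case $k(0)=0$ is left open there.

\paragraph{Questions and layout.}
Section~\ref{s:main} states the results. Section~\ref{s:ext} settles the case $k(0)=0$. In Section~\ref{s:pos} we replace the error $o(t)$ by a logarithmic term and a bounded error, in every dimension. In Section~\ref{s:edge} we show that the leading edge converges, and we deduce convergence to pulsating fronts for local competition. Section~\ref{s:ex} shows that this last property fails for \eqref{eq:intro}.

\section{Main results}\label{s:main}

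Let $N\ge1$, and let $\Theta\subset\R^P$ be a bounded domain of class $\mathcal C^2$ with outward normal $\nu$. On $\R^N\times\overline\Theta$ we are given a symmetric matrix field $a\in\mathcal C^{1,\alpha}$ and functions $\mu\in\mathcal C^{1,\alpha}$ and $r\in\mathcal C^{0,\alpha}$. They are $L\Z^N$-periodic in $x$, and $a$ and $\mu$ are uniformly positive. By scaling we take $L=1$, except in Theorem~\ref{thm:ex} and its proof. We set
\[\cT\phi:=\nabla_x\cdot(a\nabla_x\phi)+\nabla_\theta\cdot(\mu\nabla_\theta\phi)+r\phi\]
and consider
\begin{equation}\label{eq:main}
\left\{\begin{aligned}
\dr_tu&=\cT u-\rho u,&&t>0,\ (x,\theta)\in\R^N\times\Theta,\\
\nu\cdot\nabla_\theta u&=0,&&t>0,\ (x,\theta)\in\R^N\times\dr\Theta,\\
u(0,\cdot)&=u_0.
\end{aligned}\right.
\end{equation}
We speak of the \emph{nonlocal equation} when $\rho=\int_\Theta u\de\theta$, and of the \emph{local equation} when $\rho=u$. For $N=1$ these are the assumptions of~\cite{Bou}, the mutation coefficient being included in $\mu$.

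The initial condition is continuous, bounded, nonnegative and nonzero. The problem then has a unique bounded solution, which is positive for $t>0$ (see~\cite{BR} and Lemma~\ref{lem:harnack}). Equations are understood in $W^{1,2}_{q,loc}$ for all $q<\infty$, and always include the Neumann condition.

For $p\in\R^N$, let $k(p)$ be the principal eigenvalue of
\[\cL^p\phi:=e^{p\cdot x}\cT(e^{-p\cdot x}\phi)\]
on functions periodic in $x$. Let $\varphi_p>0$ be the eigenfunction with mean $1$.

\subsection{Extinction}

\begin{thm}\label{thm:ext}
If $k(0)\le0$, then for both equations $\|u(t,\cdot)\|_\infty\le C/(1+t)$.
\end{thm}

The rate is optimal: for $r=0$ and $u_0=1$, the nonlocal equation gives $u=1/(1+|\Theta|t)$.

\subsection{The position of the front and its leading edge}

From now on $k(0)>0$, and one of the following holds:
\begin{enumerate}[label=(H\arabic*)]
\item $u_0$ has compact support. We then set $\cO:=\R^N$.
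\item $N=1$ and the support of $u_0$ is bounded from above, as in~\cite{Bou}. We then set $\cO:=[0,+\infty)$.
\end{enumerate}
We define
\[I(\xi):=\max_{p\in\R^N}\big(p\cdot\xi-k(p)\big),\qquad p(\xi):=\nabla I(\xi),\qquad W:=\{I\le0\}.\]
By Lemma~\ref{lem:k}, $I$ is smooth and strictly convex, and $I(0)=-k(0)<0$. The ray directed by a unit vector $e$ meets $\dr W$ at $w(e)e$, where $w(e)=\min_{p\cdot e>0}k(p)/(p\cdot e)$ is the Freidlin-G\"artner speed. We write $p_e:=p(w(e)e)$. Finally, for $t\ge1$,
\[\zeta(t,x):=tI\Big(\frac xt\Big)+\frac{N+2}2\log t,\qquad \Gamma(t,x,\theta):=e^{-\zeta(t,x)}\varphi_{p(x/t)}(x,\theta).\]

\begin{thm}\label{thm:main}
Let $u$ solve the nonlocal or the local equation.
\begin{enumerate}[label=$(\roman*)$]
\item For every $K>0$ there are $C,T>0$ such that, for $t\ge T$, $x\in\cO$, $|x|\le Kt$ and $\theta\in\Theta$,
\[C^{-1}(1+\zeta_+)e^{-\zeta_+}\le u(t,x,\theta)\le C(1+\zeta_+)e^{-\zeta_+}.\]
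\item There is a continuous function $\kappa:\dr W\cap\cO\to(0,+\infty)$ such that, for each $\xi_0\in\dr W\cap\cO$ and uniformly in $\theta$,
\[\frac{u(t,x,\theta)}{\zeta(t,x)\,\Gamma(t,x,\theta)}\to\kappa(\xi_0)\qquad\text{as }t\to+\infty,\quad\zeta(t,x)\to+\infty,\quad\frac xt\to\xi_0.\]
\end{enumerate}
\end{thm}

For $|x|\ge Kt$ with $K$ large, $u$ is exponentially small by \eqref{eq:crude} below. Set
\[X_e(t):=w(e)\,t-\frac{N+2}{2\,p_e\cdot e}\log t.\]
Taylor's formula gives $\zeta(t,(X_e(t)+y)e)=(p_e\cdot e)y+o(1)$ for bounded $y$. So item $(i)$ says that $\rho$ is bounded from below up to $X_e(t)e$ and decays exponentially beyond, uniformly in $e$. For $N=1$ the position is
\[X(t):=ct-\frac3{2\lambda}\log t,\qquad c=\min_{p>0}\frac{k(p)}p=\frac{k(\lambda)}\lambda.\]
In particular we recover the speed found in~\cite{Bou}. Item $(ii)$ gives the next term: the leading edge is shifted by the constant $\log\kappa(w(e)e)/(p_e\cdot e)$.

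\subsection{The shape of the front}

For the local equation, the leading edge determines the whole front.

\begin{thm}\label{thm:local}
Consider the local equation. For $\xi\in\dr W\cap\cO$ and $p=p(\xi)$, there is a unique function $\Psi_\xi(s,x,\theta)$, periodic in $x$, such that $\Psi_\xi(p\cdot x-k(p)t,x,\theta)$ is an entire solution, $\Psi_\xi/((1+s_+)e^{-s_+})$ lies between two positive constants, and $\Psi_\xi\sim se^{-s}\varphi_p$ uniformly as $s\to+\infty$. If $\xi_x$ is the point of $\dr W$ on the ray through $x$, then
\[\sup_{x\in\cO\setminus\{0\},\ \theta\in\Theta}\big|u(t,x,\theta)-\Psi_{\xi_x}\big(\zeta(t,x)-\log\kappa(\xi_x),x,\theta\big)\big|\to0\qquad\text{as }t\to+\infty.\]
\end{thm}

Here $\Psi_\xi$ is the profile of the pulsating front with minimal speed in the direction $p/|p|$. With data independent of $\theta$, the theorem applies to the usual periodic Fisher-KPP equation in $\R^N$.

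One would like the same statement for the nonlocal equation. It is false, even if we allow a bounded time-dependent shift and fronts with a longer period than the environment.

\begin{thm}\label{thm:ex}
Let $N=1$, $\Theta=(0,1)$ and $a=\mu=1$. There are a Lipschitz function $r$, $2$-periodic in $x$ and with $k(0)>0$, and an initial condition satisfying \textup{(H2)}, for which the solution of the nonlocal equation has the following properties.
\begin{enumerate}[label=$(\roman*)$]
\item There are $h,\Lambda>0$ and $t_n\to+\infty$ such that, for $n$ large, $t\in[t_n,2t_n]$ and every even integer $x\in[0,X(t)-\Lambda]$,
\[u(t,x,\tfrac13)\ge2h\quad\text{if $n$ is even},\qquad u(t,x,\tfrac13)\le h\quad\text{if $n$ is odd}.\]
\item Let $U$ be a bounded nonnegative entire solution with $U(t+\ell/c,x+\ell,\theta)\equiv U(t,x,\theta)$ for some even integer $\ell>0$, and let $\sigma(t)$ be bounded. Then $u(t,x,\theta)-U(X(t)/c+\sigma(t),x,\theta)$ does not tend to $0$ locally uniformly in $(x-X(t),\theta)\in\R\times\overline\Theta$.
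\end{enumerate}
\end{thm}

In this example, competition carries information from the back of the population faster than the front moves. The initial condition belongs to the class of~\cite{Bou}, but its support is not compact. We do not decide whether convergence can also fail under (H1).

\section{Preliminary estimates and extinction (Theorem~\ref{thm:ext})}\label{s:ext}

We freely use the maximum principle, parabolic regularity, and the local maximum and Harnack inequalities~\cite{Lie}. The last two hold up to $\dr\Theta$ by reflection (see~\cite[Section~3.1]{Bou}).

\subsection{The principal eigenvalue}

The eigenvalue $k(p)$ is simple and isolated. Hence $k(p)$ and $\varphi_p\in W^{2,q}_{loc}\subset\mathcal C^1$ are smooth in $p$. The adjoint of $\cL^p$ is $\cL^{-p}$, so $k$ is even. We set
\[\cA_pf:=\varphi_p^{-1}(\cL^p-k(p))(\varphi_pf).\]
This operator has no term of order zero, and $\varphi_p\varphi_{-p}$ is an invariant density for it on a periodicity cell.

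\begin{lem}\label{lem:k}
The Hessian $D^2k$ is positive definite, and $k(p)\ge\eta|p|^2+\min r$ for some $\eta>0$.
\end{lem}

\begin{proof}
Let $A=\operatorname{diag}(a,\mu\,\mathrm{Id})$ and $\psi=\log\varphi_p-p\cdot x$. With $\nabla=\nabla_{(x,\theta)}$, we have
\[\nabla\cdot(A\nabla\psi)+A\nabla\psi\cdot\nabla\psi+r=k(p).\]
Averaging over a cell and using Jensen's inequality gives the lower bound. Two derivatives in $p$ along a unit vector $e$ give $\cA_p\psi''+2A\nabla\psi'\cdot\nabla\psi'=k''$. Here $\psi''$ and $\psi'+e\cdot x$ are periodic, so $\nabla\psi'\not\equiv0$. Integration against $\varphi_p\varphi_{-p}$ gives $k''>0$.
\end{proof}

Thus $\xi\mapsto p(\xi)$ is the inverse of $\nabla k$, and $D^2I(\xi)=D^2k(p(\xi))^{-1}$. With $\xi=x/t$ and $p=p(\xi)$,
\begin{equation}\label{eq:zeta}
\nabla\zeta=p,\qquad D^2\zeta=\frac{D^2I(\xi)}t,\qquad\dr_t\zeta=-k(p)+\frac{N+2}{2t}.
\end{equation}
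Under (H1) or (H2), comparison with the solutions $e^{k(p)t-p\cdot x}\varphi_p$ of the linear equation, for $p\in\cO$, gives for $x\in\cO$
\begin{equation}\label{eq:crude}
u\le Ce^{Ct-|x|},\qquad\text{and}\qquad u\le C_Ke^{-tI(x/t)}\quad\text{if }|x|\le Kt.
\end{equation}

\subsection{A Harnack inequality at equal times}

The next inequality is due to Alfaro, Berestycki and Raoul~\cite{ABR}; see also~\cite{Bou,BHR}. We recall the proof because we need to know how the error depends on $u$.

\begin{lem}\label{lem:harnack}
The solution $u$ is bounded. For every $\delta>0$ there is $C_\delta$ such that, for $t\ge1$ and $x\in\R^N$,
\[\sup_\Theta u(t,x,\cdot)\le C_\delta\inf_\Theta u(t,x,\cdot)+\delta\|u(t-1,\cdot)\|_\infty.\]
\end{lem}

\begin{proof}
Write $\langle y\rangle=\sqrt{1+|y|^2}$. For the local equation, large constants are supersolutions. For the nonlocal one, $J(t)=\int\rho(t,y)e^{-\langle y-x\rangle}\de y$ satisfies $J'\le CJ-J^2/C$ by Jensen's inequality. So $J$ is bounded uniformly in $x$. Since $\dr_tu\le\cT u$, the local maximum estimate bounds $u$.

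Let $M=\|u(t-1,\cdot)\|_\infty$, and let $S$ be the supremum of $u(t-\frac12,y,\theta)$ over $|y-x|\le R$ and $\theta\in\Theta$. For $C$ large, $e^{C(s-t+1/2)}(S+CM\langle y-x\rangle/R)$ is a supersolution that lies above $u(s,y,\theta)$ at $s=t-\frac12$. Hence $\sup_\Theta u(t,x,\cdot)\le C'(S+M/R)$. The Harnack inequality gives $S\le C_R\inf_\Theta u(t,x,\cdot)$. It remains to take $R$ large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ext}}

The function $v=u/\varphi_0$ satisfies $\dr_tv\le\cA_0v-\rho v$. So $M(t)=\|v(t,\cdot)\|_\infty$ is nonincreasing. Fix $n\ge0$ and write $M=M(n)$. Lemma~\ref{lem:harnack}, with $\delta$ small, gives $\eta>0$ independent of $n$ such that $\rho\ge\eta(v-M/2)_+$ for $t\in[n+1,n+2]$. On this interval,
\[\dr_tv-\cA_0v\le-\frac{\eta M}2\Big(v-\frac M2\Big).\]
Therefore $M(n+2)\le\frac M2(1+e^{-\eta M/2})\le M-\eta'M^2$, with $\eta'>0$ independent of $n$. It follows that $1/M(n+2)\ge1/M(n)+\eta'$, which proves the theorem.\qed

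\section{The position of the front (Theorem~\ref{thm:main}, part $(i)$)}\label{s:pos}

The proofs in~\cite{HNRR,Sha} rest on estimates for a Dirichlet problem in a moving half-space. We use explicit barriers instead, which treat all directions at once. They come from a WKB expansion with periodic correctors, in the spirit of~\cite{Eva,HNRR}. We only apply the maximum principle to the linear operators $\dr_t-\cT$ and $\dr_t-\cT+\rho$, except in the last step.

\subsection{Approximate solutions}

Throughout, $\xi=x/t$, $p=p(\xi)$, and repeated indices are summed. We write $\varphi$, $\varphi_i$, $\varphi_{ij}$ for $\varphi_p$ and its derivatives in $p$, and $k_{ij}$, $I_{ij}$ for the entries of $D^2k(p)$ and $D^2I(\xi)$. The operator $\cD:=\dr_t+\xi\cdot\nabla_x$ vanishes on functions of $\xi$. For a smooth function $V(t,x)$ we set $G_{ij}:=\dr_{ij}V-I_{ij}V/t$ and
\[\cU[V]:=e^{-\zeta}\Big(V\varphi-\dr_iV\varphi_i+\frac12G_{ij}\varphi_{ij}\Big),\qquad\cN[V]:=\frac{(\dr_t-\cT)\,\cU[V]}\Gamma.\]
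Both are linear in $V$, and $\cU[V]$ satisfies the Neumann condition. We also set
\begin{align*}
\cP V&:=\cD V-\frac Vt-\frac12k_{ij}\dr_{ij}V,\\
\cR[V]&:=|D^3V|+|D^4V|+|\cD\nabla V|+|\cD D^2V|+\frac{|\nabla V|+|D^2V|+|\cD V|}t+\frac{|V|}{t^2}.
\end{align*}

\begin{lem}\label{lem:wkb}
For $t\ge1$ and $|x|\le Kt$,
\[\Big|\frac{\cU[V]}\Gamma-V\Big|\le C_K\Big(|\nabla V|+|D^2V|+\frac{|V|}t\Big),\qquad|\cN[V]-\cP V|\le C_K\cR[V].\]
\end{lem}

\begin{proof}
The first bound is immediate. For the second, regard $f=e^\zeta\cU[V]$ as a function of two sets of variables. The slow ones are $(t,x)$, which enter through $V$, $t$ and $\xi$. The fast ones are the arguments $(x,\theta)$ of $\varphi$, $\varphi_i$, $\varphi_{ij}$. Let $\dr_i$ and $\cD$ act on the slow variables. Let $\cM=k(p)-\cL^p$ and
\[\cM_i=\dr_{p_i}\cM=\xi_i+e_i\cdot a(\nabla_x-p)+(\nabla_x-p)\cdot(ae_i\,\cdot\,)\]
act on the fast ones. By \eqref{eq:zeta},
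\begin{equation}\label{eq:twoscale}
e^\zeta(\dr_t-\cT)(e^{-\zeta}f)=\cM f-\cM_i\dr_if-a_{ij}\Big(\dr_{ij}f-\frac{I_{ij}}tf\Big)+\cD f-\frac{N+2}{2t}f.
\end{equation}
Differentiating $\cM\varphi=0$ in $p$ gives
\[\cM\varphi_i=-\cM_i\varphi,\qquad\cM\varphi_{ij}=-\cM_i\varphi_j-\cM_j\varphi_i+(2a_{ij}-k_{ij})\varphi.\]
Hence
\[\cM f=\dr_iV\,\cM_i\varphi-G_{ij}\cM_i\varphi_j+\Big(a_{ij}-\frac12k_{ij}\Big)G_{ij}\varphi.\]
We have $\dr_i\varphi=I_{ij}\varphi_j/t$ and $\cD\varphi=0$, and similarly for $\varphi_i$ and $\varphi_{ij}$. So, up to errors that are $O(\cR[V])$ in the $\mathcal C^1$ norm of the fast variables,
\[\dr_if\simeq\dr_iV\varphi-G_{ij}\varphi_j,\qquad\dr_{ij}f-\frac{I_{ij}}tf\simeq G_{ij}\varphi,\qquad\cD f\simeq\varphi\,\cD V,\qquad\frac ft\simeq\frac{V\varphi}t.\]
The operators $\cM_i$ have order one and bounded coefficients. Thus \eqref{eq:twoscale} equals
\[\varphi\Big(\cD V-\frac{N+2}{2t}V-\frac12k_{ij}G_{ij}\Big)+O(\cR[V]).\]
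We conclude because $k_{ij}I_{ij}=N$.
\end{proof}

\subsection{A correction term}

The following function absorbs all the errors, including the competition term:
\[E:=\zeta^{-1}+\zeta^{5/4}t^{-1/4}+\zeta\,t^{-1/4}.\]

\begin{lem}\label{lem:E}
Let $K>0$. There are $A_0,T_0,C,\eta>0$ such that, for $t\ge T_0$ and $A_0\le\zeta\le Kt$,
\begin{gather*}
|\cN[V]|\le C\frac{\log t}t\quad\text{for }V\in\{1,\zeta,\zeta^2/t\},\qquad\cN[E]\le-\eta\big(\zeta^{-3}+t^{-3/4}\big),\\
|\cU[V]/\Gamma-V|\le C\quad\text{for }V\in\{\zeta,\zeta^2/t,E\},\qquad|\cU[1]/\Gamma-1|\le C/t.
\end{gather*}
\end{lem}

\begin{proof}
In this region $\xi$ is bounded and stays away from $0$. So $d(\xi):=\frac12p\cdot D^2k(p)p$ lies between two positive constants. We have
\[\cD\zeta=\frac\zeta t+O\Big(\frac{\log t}t\Big),\qquad D^j\zeta=O(t^{1-j}),\qquad\cD D^j\zeta=O(t^{-j})\quad(j\ge1).\]
For $V=\zeta^\beta t^{-\gamma}$, Lemma~\ref{lem:wkb} therefore gives $|\cU[V]/\Gamma-V|\le CV/\zeta$ and
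\[\cN[V]=V\Big[\frac{\beta-\gamma-1}t-\beta(\beta-1)\frac{d(\xi)+O(1/\zeta)}{\zeta^2}+O\Big(\frac{\log t}{t\zeta}\Big)\Big].\]
For all the functions in the statement, $V/\zeta$ is bounded. This proves the claims on $1$, $\zeta$, $\zeta^2/t$ and $\cU[E]$; the bound on $\cU[1]$ comes directly from Lemma~\ref{lem:wkb}. For $A_0$ large we also get
\[\cN[E]\le-2\eta\big(\zeta^{-3}+\zeta^{-3/4}t^{-1/4}+\zeta t^{-5/4}\big)+C\frac{\log t}t.\]
The second term in the bracket is at least $t^{-3/4}$ if $\zeta\le\sqrt t$. The third one is at least $t^{-3/4}$ otherwise.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}, part $(i)$}

It is enough to prove the bounds for $\zeta\le Kt/8$, with $K$ arbitrary. All regions below are restricted to $x\in\cO$ and to $t\ge T$, with $T$ large. Their sections at fixed time are compact, and $u(T,\cdot)$ is bounded and positive. So the ordering at time $T$ can always be achieved by multiplying the barrier by a constant.

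\paragraph{Step 1. A first upper bound.}
We work in $\{-k(0)/2\le I(\xi)\le K+1\}$. For $B\ge1$ and $t\ge B^2$, let
\[Y=K+1-I(\xi)+Bt^{-1/2},\qquad V=tY^{-N},\qquad\eps=\frac1{tY}.\]
Then $1/(Ct)\le\eps\le1/(B\sqrt t)$ and $|\cD Y|\le Y/t$. It follows that $|D^jV|\le C\eps^jV$ and $|\cD D^jV|\le C\eps^jV/t$ for $0\le j\le4$, with $C$ independent of $B$. Hence $\cR[V]\le C\eps V/t$. Moreover $\cD V-V/t=\frac{NB}2t^{-1/2}\eps V$. So
\[\cN[V]\ge\frac{\eps V}{\sqrt t}\Big(\frac{NB}2-\frac CB-\frac C{\sqrt t}\Big)\ge0\]
for $B$ large. We fix such a $B$. For $t$ large, $\frac12V\Gamma\le\cU[V]\le2V\Gamma$.

Where $I(\xi)=-k(0)/2$, the function $\cU[V]$ is exponentially large while $u$ is bounded. Where $I(\xi)=K+1$, we have $\cU[V]\ge e^{-tI(\xi)}/C$, and \eqref{eq:crude} applies. The maximum principle gives $u\le C\,\cU[V]$. In particular,
\begin{equation}\label{eq:rough}
u\le Ct\,\Gamma\qquad\text{where }\zeta=Kt.
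\end{equation}

\paragraph{Step 2. The upper bound.}
Fix $\eps>0$ such that $\eps E\le\zeta/2$ for $1\le\zeta\le Kt$, and let $V=\zeta-\eps E$. By Lemma~\ref{lem:E}, if $A$ and $T$ are large, then $\cN[V]\ge0$ and $\zeta/4\le\cU[V]/\Gamma\le2\zeta$ in $\{A\le\zeta\le Kt\}$. The inequality $u\le C\,\cU[V]$ holds where $\zeta=A$ because $u$ is bounded, and where $\zeta=Kt$ by \eqref{eq:rough}. So it holds in the whole region. As $u$ is bounded, the upper bound follows. For both equations we deduce
\begin{equation}\label{eq:rho}
\rho\le C\zeta e^{-\zeta}\qquad\text{for }1\le\zeta\le Kt.
\end{equation}

\paragraph{Step 3. The lower bound ahead of the front.}
Keep the same $\eps$. In $\{A\le\zeta\le Kt\}$, let
\[V=\zeta-2A+\eps E-\frac{2\zeta^2}{Kt}.\]
By Lemma~\ref{lem:E} and \eqref{eq:rho},
\[\cN[V]+\rho\frac{\cU[V]}\Gamma\le-\eps\eta\big(\zeta^{-3}+t^{-3/4}\big)+CA\frac{\log t}t+C\zeta^2e^{-\zeta}.\]
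This is negative if we take $A$ large, and then $T$ large. So $\cU[V]$ is a subsolution for $\dr_t-\cT+\rho$. Moreover $|\cU[V]/\Gamma-V|\le A/2$ for such $A$ and $T$. Where $\zeta=A$ or $\zeta=Kt$, we have $V\le-\zeta/2$, hence $\cU[V]\le0$. Therefore $u\ge\cU[V]/C$ in the region. For $4A\le\zeta\le Kt/8$ we have $V\ge\zeta/4$, so $u\ge\zeta\Gamma/(8C)$.

\paragraph{Step 4. The lower bound behind the front.}
By Lemma~\ref{lem:harnack}, $\rho\le k(0)/2+Cu$ for $t\ge1$. So $u$ is a supersolution of
\begin{equation}\label{eq:aux}
\dr_tv=\cT v-\big(k(0)/2+Cv\big)v,
\end{equation}
and $\delta\varphi_0$ is a subsolution for small $\delta>0$. By Step~3, $u$ is bounded from below where $\zeta=4A$. Under (H1), comparison in $\{\zeta\le4A\}$ gives $u\ge\delta\varphi_0$ there.

Under (H2) we also need a lower bound at $x=0$. Use a cut-off of $\varphi_0$ in the Rayleigh formula. It shows that the principal eigenvalue of $\cT$ in $(-R,R)\times\Theta$, with Dirichlet conditions at $x=\pm R$, exceeds $k(0)/2$ for $R$ large. A small multiple of the eigenfunction is a subsolution of \eqref{eq:aux}. It stays below $u$ for $t\ge1$, which gives the missing bound.\qed

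\section{The leading edge (Theorem~\ref{thm:main}, part $(ii)$, and Theorem~\ref{thm:local})}\label{s:edge}

We first show that $u/(\zeta\Gamma)$ varies little over distances much smaller than $\sqrt t$, at a distance $\sqrt t$ ahead of the front. A barrier then carries this information to all later times. The scheme is that of Krylov's boundary gradient estimate~\cite{Kry}, applied in the variables $(1/t,x/t)$.

We fix $\xi_0\in\dr W\cap\cO$ and $p_0=p(\xi_0)$. Then $\nabla k(p_0)=\xi_0$ and $k(p_0)=p_0\cdot\xi_0$. The equation $\dr_tw=\cA_{p_0}w$ has the solutions
\begin{equation}\label{eq:hq}
h_q(t,x,\theta)=e^{-q\cdot x+(k(p_0+q)-k(p_0))t}\,\frac{\varphi_{p_0+q}}{\varphi_{p_0}},\qquad q\in\R^N.
\end{equation}

\subsection{Regularity at large scales}

Let $Q$ be the time-one map of this equation on bounded measurable functions. It is a Markov operator, and it commutes with the translations $\tau_j$, $j\in\Z^N$. The next lemma is an analytic form of a classical coupling of random walks~\cite{Lin}.

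\begin{lem}\label{lem:lip}
If $\|f\|_\infty\le1$, then $|Q^nf(x,\theta)-Q^nf(x',\theta')|\le C(1+|x-x'|)/\sqrt{1+n}$.
\end{lem}

\begin{proof}
We call cells the sets $(j+[0,1)^N)\times\Theta$. Let $R$ replace a function by its mean on each cell, and let $B=2^{-N}\sum_{j\in\{0,1\}^N}\tau_j$. By the Harnack inequality, the kernel of $Q$ is bounded from below on bounded sets. With periodicity, this gives
\[Q=\eta BR+(1-\eta)R'\]
for some $\eta\in(0,1)$ and some Markov operator $R'$. Both $R$ and $R'$ commute with the $\tau_j$, hence with $B$. Therefore
\[Q^n=\sum_{l=0}^n\binom nl\eta^l(1-\eta)^{n-l}B^lR_{n,l},\]
where the $R_{n,l}$ are Markov operators. Since the binomial law is unimodal, $\|(\tau_{e_i}-1)B^l\|\le C/\sqrt{1+l}$. Summing over $l$, we obtain
\begin{equation}\label{eq:trans}
\|(\tau_j-1)Q^nf\|_\infty\le\frac{C|j|}{\sqrt{1+n}}.
\end{equation}

Let $o_n$ be the largest oscillation of $Q^nf$ on a cell. Fix the cell with index $j$, and let $g$ be the periodic function equal to $Q^nf$ on it. By \eqref{eq:trans}, $|Q^nf-g|\le C(1+|x-j|)/\sqrt{1+n}$. Comparison with the functions \eqref{eq:hq} for $q=\pm e_i$ then gives $|Q^{n+1}f-Qg|\le C/\sqrt{1+n}$ on this cell. As $BRg$ is constant, the oscillation of $Qg$ is at most $(1-\eta)o_n$. So $o_{n+1}\le(1-\eta)o_n+C/\sqrt{1+n}$, and hence $o_n\le C/\sqrt{1+n}$. Together with \eqref{eq:trans}, this proves the lemma.
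\end{proof}

\begin{lem}\label{lem:osc}
Let $x_T$ satisfy $\zeta(T,x_T)=\sqrt T$ and $|x_T-T\xi_0|=O(\sqrt T)$. Then
\[\lim_{\delta\to0}\ \limsup_{T\to+\infty}\ \operatorname*{osc}_{|x-x_T|\le\delta\sqrt T,\ \theta\in\Theta}\ \frac u{\zeta\Gamma}(T,x,\theta)=0.\]
\end{lem}

\begin{proof}
Let $z=x-x_T-(t-T)\xi_0$, and consider the cylinder $T/2\le t\le T$, $\max_i|z_i|\le\sigma\sqrt T$. In it,
\[F:=tI(x/t)-p_0\cdot(x-t\xi_0)\quad\text{satisfies}\quad0\le F\le C,\quad|\nabla F|\le CT^{-1/2}.\]
We can thus fix $\sigma>0$ so small that $\sqrt T/2\le\zeta\le2\sqrt T$ in the cylinder for $T$ large. By part $(i)$, the function
\[w=T^{(N+1)/2}\,e^{p_0\cdot(x-t\xi_0)}\,u/\varphi_{p_0}\]
is bounded there, uniformly in $T$. It solves $\dr_tw=\cA_{p_0}w-\rho w$, with $\rho\le Ce^{-\sqrt T/4}$.

Let $\eps<1/2$ and $n=\lfloor\eps T\rfloor$. Let $\tilde w$ solve $\dr_t\tilde w=\cA_{p_0}\tilde w$ for $t\ge T-n$, starting from $w(T-n,\cdot)$ in the cylinder and from $0$ outside. For $q=\pm e_i/\sqrt n$ and $T-n\le t\le T$, the solution $h_q(t-T,x,\theta)e^{q\cdot x_T}$ is comparable to $e^{-q\cdot z}$, uniformly in $n$. The maximum principle in the cylinder therefore gives
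\[|w-\tilde w|\le Ce^{-\sigma/\sqrt\eps}\sum_{i=1}^N\cosh\Big(\frac{z_i}{\sqrt n}\Big)+CTe^{-\sqrt T/4}.\]
Take $\delta\le\min(\sigma,\sqrt\eps)$. By Lemma~\ref{lem:lip}, the oscillation of $w(T,\cdot)$ for $|x-x_T|\le\delta\sqrt T$ is at most $Ce^{-\sigma/\sqrt\eps}+C\delta/\sqrt\eps+o(1)$. Finally, at time $T$,
\[\frac u{\zeta\Gamma}=w\times\frac{\sqrt T}\zeta\,e^F\frac{\varphi_{p_0}}{\varphi_{p(x/T)}}.\]
The second factor is bounded, and its oscillation on the same set is at most $C\delta+o(1)$. We let $T\to+\infty$, then $\delta\to0$, then $\eps\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}, part $(ii)$}

Let $\kl$ and $\ku$ be the lower and upper limits of $u/(\zeta\Gamma)$ as $t\to+\infty$, $\zeta\to+\infty$ and $\xi\to\xi_0$, with $\theta$ arbitrary. By part $(i)$, $0<\kl\le\ku<+\infty$. Assume for contradiction that $m:=(\ku-\kl)/3>0$.

\paragraph{Step 1. Local coordinates.}
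Choose $l_2,\dots,l_N\in\R^N$ so that the matrix $J$ with rows $p_0,l_2,\dots,l_N$ satisfies $\frac12JD^2k(p_0)J^{\mathsf T}=d_0\,\mathrm{Id}$, where $d_0=d(\xi_0)$. The map $\xi\mapsto(I(\xi),l_2\cdot(\xi-\xi_0),\dots,l_N\cdot(\xi-\xi_0))$ is a diffeomorphism on a neighbourhood $\mathcal V$ of $\xi_0$. Set
\[y=\sqrt T\Big(\frac\zeta t,\ l_2\cdot(\xi-\xi_0),\dots,l_N\cdot(\xi-\xi_0)\Big),\qquad\Pi=(0,2)\times(-1,1)^{N-1},\]
\[\cG=\{t\ge T,\ \xi\in\mathcal V,\ \zeta\ge A,\ y\in\overline\Pi\}.\]
For $T$ large, $|\xi-\xi_0|\le CT^{-1/2}$ and $E\le1+CT^{-1/8}\zeta$ in $\cG$. The parabolic boundary of $\cG$ consists of the points where $t=T$, $\zeta=A$ or $y\in\dr\Pi$.

By Lemma~\ref{lem:osc}, there is $\delta\in(0,1)$ such that, for $T$ large, $u/(\zeta\Gamma)$ oscillates by at most $m$ on $\{t=T,\ |y-e_1|\le\delta\}\times\Theta$. On the whole of this set, we thus have
\begin{equation}\label{eq:alt}
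\text{either}\quad u\ge(\kl+m)\zeta\Gamma\qquad\text{or}\quad u\le(\ku-m)\zeta\Gamma.
\end{equation}

\paragraph{Step 2. A barrier.}
Let $H(s,y)$ solve $\dr_sH=d_0\Delta H$ in $\Pi$ with Dirichlet conditions. We take $H(0,\cdot)$ smooth, nonzero, supported in $\{|y-e_1|\le\delta\}$, and between $0$ and $y_1$. Then $0\le H\le y_1$, and $H$ is smooth on $[0,1]\times\overline\Pi$ by odd reflection. By Hopf's lemma, $h:=\dr_{y_1}H(1,0)>0$. Define
\[V_T:=\frac t{\sqrt T}\,H\Big(1-\frac Tt,\,y\Big)=\zeta\,\frac H{y_1},\qquad\text{so that }0\le V_T\le\zeta.\]
The following estimates hold in $\cG$, with constants independent of $A$ and $T$. We have $\cD y=O(\sqrt T\,t^{-2}\log t)$, $D_xy=\sqrt T\,t^{-1}(J+O(T^{-1/2}))$ and $D^j_xy=O(\sqrt T\,t^{-j})$. Hence
\[\cD V_T-\frac{V_T}t=\frac{\sqrt T}t\dr_sH+O\Big(\frac{\log t}t\Big),\qquad\frac12k_{ij}\dr_{ij}V_T=\frac{\sqrt T}td_0\Delta H+O\Big(\frac1t\Big).\]
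Also $|D^jV_T|+t|\cD D^jV_T|\le C(\sqrt T/t)^{j-1}$ for $0\le j\le4$, so that $\cR[V_T]\le C/t$. Lemma~\ref{lem:wkb} gives
\[|\cN[V_T]|\le C\frac{\log t}t,\qquad|\cU[V_T]/\Gamma-V_T|\le C.\]

\paragraph{Step 3. Conclusion.}
Let $\eps=mh/3$ and
\[V^-=(\kl-2\eps)\zeta+m(V_T-A)+E,\qquad V^+=(\ku+2\eps)\zeta-m(V_T-A)-E.\]
We take $A$ large, and then $T$ large. By Lemma~\ref{lem:E} and \eqref{eq:rho}, in $\cG$ we have
\[\cN[V^-]+\rho\,\cU[V^-]/\Gamma\le0\le\cN[V^+],\qquad|\cU[V^\pm]/\Gamma-V^\pm|+E\le\eps\zeta.\]
By the definition of $\kl$ and $\ku$, we also have $\kl-\eps\le u/(\zeta\Gamma)\le\ku+\eps$ in $\cG$.

On the parabolic boundary of $\cG$, we have $V_T-A\le0$, except possibly on the set where \eqref{eq:alt} holds. On that set, $V_T-A\le\zeta$. In the first case of \eqref{eq:alt}, it follows that $\cU[V^-]\le u$ on the parabolic boundary, hence in $\cG$.

Now let $t\to+\infty$, $\zeta\to+\infty$ and $\xi\to\xi_0$, with $A$ and $T$ fixed. Then $y\to0$, so $(t,x)$ eventually lies in $\cG$, and $V_T/\zeta\to h$. We obtain $\kl\ge\kl-2\eps+mh$, which is false. In the second case of \eqref{eq:alt}, we obtain in the same way $u\le\cU[V^+]$ and $\ku\le\ku+2\eps-mh$, which is also false.

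So $\kl=\ku=:\kappa(\xi_0)$. The limit exists for every way of approaching $\xi_0$. A diagonal argument then shows that $\kappa$ is continuous.\qed

\subsection{Proof of Theorem~\ref{thm:local}}

\paragraph{Step 1. Uniqueness.}
We use a sliding argument; see~\cite{HR} for the uniqueness of pulsating fronts. Let $s=p\cdot x-k(p)t$. Let $U_1$ and $U_2$ be entire solutions that are comparable to $(1+s_+)e^{-s_+}$ and uniformly equivalent to $se^{-s}\varphi_p$ as $s\to+\infty$. Assume that $\sigma:=\sup U_1/U_2>1$. Along a maximising sequence, $s$ is bounded from above.

Translating by elements of $\R\times\Z^N$ and passing to the limit, we get positive entire solutions $\tilde U_1\le\sigma\tilde U_2$ with equality at some point. But $\sigma\tilde U_2$ is a strict supersolution. This contradicts the strong maximum principle or Hopf's lemma. By symmetry, $U_1=U_2$.

In particular, such a solution is invariant under $(t,x)\mapsto(t+p\cdot j/k(p),x+j)$ for $j\in\Z^N$. So it has the form $\Psi_\xi(s,x,\theta)$ with $\Psi_\xi$ periodic in $x$. The same argument shows that at most one entire solution lies between two positive constants.

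\paragraph{Step 2. Near the front.}
Let $t_n\to+\infty$ and $j_n\in\Z^N\cap\cO$, with $j_n/t_n\to\xi\in\dr W$ and $\zeta(t_n,j_n)\to s_0$. Such sequences exist for every $\xi\in\dr W\cap\cO$. By \eqref{eq:zeta}, $\zeta(t_n+t,j_n+x)\to s_0+s$ locally uniformly. By Theorem~\ref{thm:main}, any limit of $u(t_n+t,j_n+x,\theta)$ is an entire solution that is comparable to $(1+s_+)e^{-s_+}$ and equivalent to $\kappa(\xi)e^{-s_0}se^{-s}\varphi_p$. So $\Psi_\xi$ exists, and the limit is $\Psi_\xi(s+s_0-\log\kappa(\xi),x,\theta)$.

By compactness of $\dr W$, the bounds on $\Psi_\xi$ and its asymptotics are uniform in $\xi$. By Step~1, $\Psi_\xi$ is then continuous in $\xi$. This proves the convergence in the theorem along sequences on which $\zeta$ is bounded.

\paragraph{Step 3. Away from the front.}
If $\zeta\to+\infty$, both terms tend to $0$, by Theorem~\ref{thm:main} and \eqref{eq:crude}. If $\zeta\to-\infty$, the translates of $u$ and of the fronts converge, along subsequences, to entire solutions lying between two positive constants. (Under (H2), the lower bound for $x<0$ follows by comparison with a solution satisfying (H1).) By Step~1, these limits coincide.\qed

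\section{A front that does not converge (Theorem~\ref{thm:ex})}\label{s:ex}

We build a chain of favourable zones in the strip $\R\times(0,1)$, which we call wells. They are tilted, so that each well overlaps the next one in $x$ and suppresses it when it is populated. A pattern of alternately full and empty wells then travels to the right. Walls placed between the wells make the front slower than this pattern.

\subsection{The environment}

Let $\eta=x-3\theta+1$. Let $\omega$ be an open ellipse containing $z_0=(0,\frac13)$ and $(1,\frac23)$, whose closure lies in $\{|\eta|<\frac14,\ -\frac14<x<\frac54,\ 0<\theta<1\}$. The \emph{wells} are the sets $\omega_j=\omega+(j,0)$, $j\in\Z$.

Let $\phi_\omega>0$ be the first Dirichlet eigenfunction of $-\Delta$ in $\omega$, with eigenvalue $\lambda_\omega$. Let $b\ge0$ be smooth, with integral $1$ and support in a small neighbourhood of $0$. Let $\phi$ be the multiple of
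\[\delta\phi_\omega+b(x)\,\frac1\delta\,b\Big(\frac{\theta-1/3}\delta\Big)+10\,b(x-1)\,b(\theta-2/3)\]
that is positive with $\int_\omega\phi^2=1$. We extend it by $0$ and set $\phi_j=\phi(\cdot-j,\cdot)$. Define
\[\gamma_l=\int_\R\Big(\int_0^1\phi^2(x,\theta)\de\theta\Big)\Big(\int_0^1\phi(x+l,\theta)\de\theta\Big)\de x.\]
Then $\gamma_l=0$ for $|l|\ge2$. As $\delta\to0$, the first factor tends to $b^2/\int b^2$ in $L^1$. The second one is proportional to $b(x+l)+10b(x+l-1)+O(\delta)$. We can therefore fix $\delta$ so that
\[\beta:=\gamma_1/\gamma_0\in[9,11],\qquad\beta':=\gamma_{-1}/\gamma_0\le1/100.\]

Let $r_0=-\Delta\phi_j/\phi_j$ in $\omega_j$, and $r_0=\lambda_\omega$ elsewhere. This function is smooth, since it equals $\lambda_\omega$ near $\dr\omega_j$. Let $d$ be the distance to the union of the wells. The \emph{walls} are the sets $\{|\eta-2i+\frac12|\le\frac18\}$, $i\in\Z$. Let $\chi(\eta)\in[0,1]$ be smooth, $2$-periodic, supported in the walls, and equal to $1$ on an interval. We take
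\[r=r_0+s-Md-M'\chi(\eta),\]
where $s\in(0,1)$, $M\ge1$ and $M'\ge0$ will be chosen in this order. The region between two consecutive walls is a \emph{block}. It contains two wells, $\omega_{2i}$ and $\omega_{2i+1}$.

\begin{lem}\label{lem:slow}
We have $k(0)\ge s$, and $c\to0$ as $M'\to+\infty$.
\end{lem}

\begin{proof}
The first claim follows from the Rayleigh formula applied to $\sum_j\phi_j$. Let $G$ be smooth, with $G(\eta+2)=G(\eta)+2$ and with $G'$ supported in $\{\chi=1\}$. For $p>0$, the function $w=e^{p(G(\eta)-x)}\varphi_p$ is periodic. Multiply the equation of $e^{-px}\varphi_p$ by $e^{pG(\eta)}w$ and integrate over a period. Since $|\nabla\eta|^2=10$, we get
\[k(p)\int w^2=-\int|\nabla w|^2+\int\big(r+10p^2G'(\eta)^2\big)w^2.\]
For $M'\ge10p^2\|G'\|_\infty^2$, this gives $c\le k(p)/p\le(\|r_0\|_\infty+1)/p$. As $p$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Reduction to differential inequalities}

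Write $u=sv/\gamma_0$ and set
\[n_j(t)=\int v\phi_j,\qquad\ell_j(t)=\int\phi_j^2\log v,\qquad F_j=n_j+\beta n_{j-1}+\beta'n_{j+1}.\]
We consider initial conditions $v(0,\cdot)=\sum_jn_j(0)\phi_j\not\equiv0$ with $n_j(0)\in\{0,1\}$. We fix $\eps=\min(10^{-3},\phi(z_0)/10)$.

\begin{lem}\label{lem:red}
There are $s\le1/200$ and $M$ such that, for all $M'\ge0$, all such initial conditions, all $t>0$ and all $j$,
\[n_j\le2,\qquad\Big\|v-\sum_ln_l\phi_l\Big\|_\infty\le\eps,\qquad|n_j'-sn_j(1-F_j)|\le s\eps,\qquad\ell_j'\ge s(1-F_j-\eps).\]
\end{lem}

\begin{proof}
We first work on a time interval $[0,T]$ on which $v\le B:=3\|\phi\|_\infty$. The constants below do not depend on $s$, $M$, $M'$ or $T$.

\emph{Outside the wells.} Let $C_1=(\|r_0\|_\infty+1)B$, and let $q_M$ be the periodic Neumann solution of $-\Delta q_M+Md\,q_M=C_1$. The maximum principle in $\omega_j$ gives $\phi_j\le q_M$. Since $\dr_tv-\Delta v+Md\,v\le C_1$, we get $v\le q_M$.

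As $M\to+\infty$, $q_M$ decreases to a limit $q_\infty$. The identity $\int|\nabla q_M|^2+M\int d\,q_M^2=C_1\int q_M$ shows that $q_\infty$ is locally in $H^1$ and vanishes outside the wells. It solves $-\Delta q_\infty=C_1$ in each well, so it is continuous. Since $-\Delta q_M\le C_1$, the value of $q_M$ at a point is at most $C_1R^2$ plus its mean on the disc of radius $R$ centred there (we reflect across $\theta=0$ and $\theta=1$). Letting $M\to+\infty$ and then $R\to0$, we find that
\[\delta_M:=\sup\Big\{q_M(z):z\notin\bigcup_j\omega_j\Big\}\to0.\]

\emph{Inside a well.} In $\omega_j$ we have $|\dr_tv-(\Delta+r_0)v|\le Cs$, and $0\le v\le\delta_M$ on $\dr\omega_j$. Let $P_t$ be the Dirichlet semigroup of $\Delta+r_0$ in $\omega_j$. Its principal eigenvalue is $0$, with eigenfunction $\phi_j$. So on functions orthogonal to $\phi_j$, its $L^\infty$ operator norm is bounded in $t$, and is at most $1/2$ at some time $t_*$. By the maximum principle,
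\[\|v(t+t')-P_{t'}v(t)\|_{L^\infty(\omega_j)}\le C(s+\delta_M)\qquad\text{for }0\le t'\le t_*.\]
Since $v-n_j\phi_j$ vanishes in $\omega_j$ at $t=0$, iteration gives $|v-n_j\phi_j|\le C(s+\delta_M)$ in $\omega_j$. It follows that $\int\phi_j^2\rho=sF_j+O(s(s+\delta_M))$.

\emph{The inequalities.} Green's formula gives
\[n_j'=\int(s-\rho)v\phi_j+\int_{\dr\omega_j}v\,|\nabla\phi_j|=sn_j(1-F_j)+O\big(s(s+\delta_M)+\delta_M\big).\]
Picone's inequality $\int\phi_j^2\Delta v/v\ge-\int|\nabla\phi_j|^2=-\int r_0\phi_j^2$ gives $\ell_j'\ge s-\int\phi_j^2\rho$. Taking $s$ small and then $M$ large, we obtain the last three claims on $[0,T]$.

They imply that $n_j'<0$ when $n_j=2$. So $n_j\le2$ and $v\le2\|\phi\|_\infty+\eps<B$ on $[0,T]$. By continuation, the bound $v\le B$ holds for all times.
\end{proof}

We now fix $s$ and $M$. We say that the well $j$ is \emph{full} if $n_j\ge1/2$, and \emph{empty} if $n_j\le1/100$. Lemma~\ref{lem:red} gives $|n_j'|\le100s$, $\ell_j'\ge-100s$, $\ell_j\le\log B$, and the following rules.
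\begin{enumerate}[label=(R\arabic*)]
\item If the well $j-1$ is full and $n_j\ge1/200$, then $n_j'\le-s/100$.
\item If the well $j-1$ is empty, then $\ell_j'\ge s/4$ when $n_j\le1/2$, and $n_j'>0$ when $1/2\le n_j\le3/5$.
\end{enumerate}
Indeed, $F_j\ge4.5$ in the first case, and $F_j\le n_j+0.13$ in the second.

We also fix the initial condition. Let $J_0=0$, and $J_n=2\cdot n!$ for $n\ge1$. We set $n_j(0)=1$ if $-J_{n+1}\le j<-J_n$ and $j\equiv n\pmod2$ for some $n\ge0$. We set $n_j(0)=0$ otherwise. Then (H2) holds, and each block with $i<0$ contains a full well at time $0$.

\begin{lem}\label{lem:pers}
There is $C_*$, independent of $M'$, with the following property. For each $M'$ there are $T_0,\Lambda>0$ such that $\ell_j(t)\ge-C_*$ whenever $t\ge T_0$ and $j\le X(t)-\Lambda$.
\end{lem}

\begin{proof}
Inside a block, $r-\rho$ is bounded independently of $M'$. If $j$ and $j'$ are wells of the same block and $t\ge1$, the interior Harnack inequality therefore gives
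\begin{equation}\label{eq:block}
\ell_j(t+1)\ge\max\big(\log n_{j'}(t),\,\ell_{j'}(t)\big)-C,
\end{equation}
with $C$ independent of $M'$. So it is enough to consider odd $j$.

Let $j$ be odd and $t\ge1$. If the wells $j-1$ and $j$ are both empty at time $t$, then $\ell_j'(t)\ge s/4$ by (R2). Otherwise \eqref{eq:block} gives $\ell_j(t+1)\ge-C_2$, with $C_2$ independent of $M'$.

Assume that $\ell_j(t_0)\ge-C'$ for some $t_0\ge1$. As $\ell_j\le\log B$, there is $T'$, depending on $C'$, such that for $t\ge t_0+T'$ the inequality $\ell_j(t'+1)\ge-C_2$ holds for some $t'\in[t_0,t-1]$. Take the last such $t'$. Then $\ell_j$ increases on $[t',t-1]$, and so $\ell_j(t)\ge-C_2-100s$.

It remains to find $t_0$, with $C'$ independent of $j$. For $j<0$, one well of the block is still full at time $1$, so $t_0=2$ works by \eqref{eq:block}. For $j>0$, Theorem~\ref{thm:main}\,$(i)$ shows that any large $t_0$ with $j+2\le X(t_0)$ works. Since $X'$ is bounded, the lemma follows.
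\end{proof}

\subsection{Proof of Theorem~\ref{thm:ex}}

We say that the well $j$ is \emph{in phase $n$} if it is full and $j\equiv n\pmod2$, or if it is empty and $j\not\equiv n\pmod2$.

\paragraph{Step 1. A phase moves faster than the front.}
By (R1), (R2) and Lemma~\ref{lem:pers}, there is $\tau>0$, independent of $M'$, with the following property:
\begin{quote}
$(*)$ If the well $j-1$ is in phase $n$ on $[t',t'']$, with $t'\ge T_0$ and $j\le X(t')-\Lambda$, then the well $j$ is in phase $n$ on $[t'+\tau,t'']$.
\end{quote}
Indeed, if the well $j-1$ is full, then the well $j$ becomes empty within a time $200/s$. If it is empty, then the well $j$ becomes full within a time $4(C_*+\log B)/s$. In both cases it remains so until $t''$.

By Lemma~\ref{lem:slow}, we can fix $M'$ so that $c\tau\le1/2$. We increase $T_0$ so that $0<X'\le c$ and $X(t)\le ct$ on $[T_0,+\infty)$.

\paragraph{Step 2. A phase lasts for a long time.}
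Assume that the wells $j-1$ and $j$ start in phase $n$, and that the well $j-1$ stays in phase $n$ on $[0,t']$. Recall that $n_j(0)\in\{0,1\}$. By (R1) and (R2), $n_j\le1/200$ on $[0,t']$ if $n_j(0)=0$, and $n_j\ge3/5$ on $[0,t']$ if $n_j(0)=1$. So the well $j$ is in phase $n$ on $[0,t'+\tau']$, with $\tau'=1/(20000s)$.

By induction from $j=-J_{n+1}$, the well $-J_n-1$ is in phase $n$ until the time $\tau'(J_{n+1}-J_n-1)$. Set $t_n=3\tau J_n$. For $n$ large, this time exceeds $2t_n$.

\paragraph{Step 3. Proof of $(i)$.}
Let $n$ be large, $t\in[t_n,2t_n]$ and $0\le j\le X(t)-\Lambda-1$. For $-J_n-1\le l\le j$, set $T_l=t-(j-l)\tau$. Since $j\tau\le ct\tau\le t/2$, we have $T_l\ge t/2-(J_n+1)\tau\ge T_0$. Moreover, for $l\ge-J_n$,
\[X(T_{l-1})\ge X(t)-(j-l+1)\ge l+\Lambda.\]
By Step~2, $(*)$ and induction on $l$, the well $l$ is in phase $n$ on $[T_l,t]$. In particular, the well $j$ is in phase $n$ at time $t$.

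Let $j$ be even. By Lemma~\ref{lem:red}, $v(t,j,\frac13)\ge0.4\,\phi(z_0)$ if $n$ is even, and $v(t,j,\frac13)\le0.2\,\phi(z_0)$ if $n$ is odd. This is $(i)$, with $h=0.2\,s\phi(z_0)/\gamma_0$ and with $\Lambda+1$ in place of $\Lambda$.

\paragraph{Step 4. Proof of $(ii)$.}
Assume that the convergence holds. Choose $t_n'\in[t_n,t_n+C]$ such that $x_n:=X(t_n')\in\ell\Z$. Along a subsequence of even indices, $\sigma(t_n')\to\sigma^+$, and $u(t_n'+t,x_n+x,\theta)$ converges locally uniformly to a bounded entire solution $U^+$. A subsequence of odd indices gives $\sigma^-$ and $U^-$ in the same way.

By the periodicity of $U$, we have $U^\pm(0,\cdot)=U(\sigma^\pm,\cdot)$. Bounded solutions of the Cauchy problem are unique, so $U^\pm(t,\cdot)=U(t+\sigma^\pm,\cdot)$ for $t\ge0$. On the other hand, $X(t_n'+t)-x_n\to ct$. So $(i)$ gives $U^+(t,0,\frac13)\ge2h$ and $U^-(t,0,\frac13)\le h$ for all large $t$. Hence $2h\le U(t,0,\frac13)\le h$ for large $t$, a contradiction.\qed

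\end{document}
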